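\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\psEff}{\overline{\operatorname{Eff}}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Picard number of fibred surfaces]{The Picard number of fibred surfaces with polyhedral pseudo-effective cone: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon S\to C$ be a fibration of a smooth projective surface over a curve. Fallucca, Pignatelli and Polizzi showed that, when $\psEff(S)$ is polyhedral, one can compute $\rho(S)$ by counting components of fibres. We give a short, self-contained proof, which quotes only Riemann's inequality for curves and the fact that finitely generated cones are closed.

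The argument also shows that their formula holds exactly when the projection of $\psEff(S)$ along the class of a fibre is closed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Mori dream spaces of Hu and Keel \cite{HK00} have polyhedral pseudo-effective cones, so any obstruction to polyhedrality is an obstruction to being a Mori dream space. For fibred surfaces, Fallucca, Pignatelli and Polizzi \cite[Theorem A]{FPP26} gave a numerical obstruction and applied it to many surfaces of general type. The aim of this note is to give a simpler proof of their result, see Theorem \ref{thm:main}:

\begin{thmA}
Let $S$ be a smooth complex projective surface such that $\psEff(S)$ is polyhedral. Then every fibration $f\colon S\to C$ over a smooth projective curve satisfies
\[
\rho(S)=n(f)+2.
\]
\end{thmA}

In this formula $\rho(S)$ is the Picard number, and $n(f)$ counts the irreducible components that remain after one is discarded from each fibre, see Definition \ref{def:n}.

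For Mori dream surfaces the equality is contained in a result of Casagrande \cite[Corollary 2.16]{Cas20}, which rests on the minimal model program. We know of two proofs of the full statement. Both start from the Hodge index theorem and the Riemann--Roch theorem for surfaces, which place a round cone inside $\psEff(S)$. They continue as follows.
\begin{itemize}
\item The proof in \cite{FPP26} adapts a criterion of Rabindranath \cite[Proposition 2.1]{Rab19}, comparing a disc with a polygon in a suitable plane section. The hypothesis of the criterion is checked by quoting a theorem of Debarre, Jiang and Voisin \cite[Theorem 5.7]{DJV13}.
\item The shorter proof comes from the work of Castravet, Laface, Tevelev and Ugaglia \cite[Proposition 2.3 and Remark 2.4]{CLTU23}, see \cite[Remark 3.9]{FPP26}. For $\rho(S)\geq3$, roundness forces the fibre class into the relative interior of a facet, and forces all extremal rays to have negative square. One then quotes the result that such rays are spanned by irreducible curves \cite[Lemma 6.2]{Deb01}; see also Nikulin \cite{Nik00}.
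\end{itemize}

We use none of these ingredients. Let $e$ be the class of a fibre, and let $V\subseteq e^\perp$ be the subspace spanned by the components of the fibres. We check directly that, for \emph{every} fibred surface,
\begin{equation}\label{eq:intro}
\psEff(S)+\RR e=\{w\in N^1(S)\mid we>0\}\cup V,
\end{equation}
see Proposition \ref{prop:projection}. If $\psEff(S)$ is polyhedral, then the left-hand side is closed. The right-hand side is closed only if $V$ is the whole hyperplane $e^\perp$, and comparing dimensions gives Theorem A. The signature of the intersection form plays no role, no faces or extremal rays are considered, and there is no case distinction on $\rho(S)$.

The identity \eqref{eq:intro} also yields a necessary and sufficient condition, see Corollary \ref{cor:closed}.

\begin{corB}
A fibration $f\colon S\to C$ of a smooth projective surface satisfies $\rho(S)=n(f)+2$ if and only if the cone $\psEff(S)+\RR e$ is closed.
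\end{corB}

The simplification comes from replacing roundness by the closedness of this cone. The two lemmas we need are classical, and one step in the proof of \eqref{eq:intro} is an elementary form of an argument in \cite{DJV13}. All of them are proved in full below, and Remark \ref{rem:credits} gives their sources.

The note is arranged as follows. Section \ref{sec:prelim} fixes the terminology and states the two facts that we quote. Section \ref{sec:main} proves Theorem A and Corollary B.

\medskip

\noindent\textbf{Notation and conventions.} The ground field is $\CC$, except in Remark \ref{rem:general}. Throughout, $S$ is a smooth projective surface, $C$ is a smooth projective curve, and $f\colon S\to C$ is a \emph{fibration}, meaning that $f$ is a surjective morphism and its fibres are connected. Curves on $S$ are reduced and irreducible. Intersection numbers are written as products.

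\section{Preliminaries: cones and fibres}\label{sec:prelim}

Let $N^1(S)$ be the space of numerical classes of $\RR$-divisors; its dimension is $\rho(S)$. A class is \emph{rational} if it comes from a $\QQ$-divisor. The intersection pairing on $N^1(S)$ is non-degenerate by the definition of numerical equivalence, and $\perp$ refers to this pairing.

The \emph{pseudo-effective cone} $\psEff(S)$ is the smallest closed convex cone containing the classes of all curves. A class is \emph{nef} if it is non-negative on every curve, and hence on $\psEff(S)$. A cone is \emph{polyhedral} if it consists of the non-negative linear combinations of a finite set of vectors, which need not be rational.

The fibres $F_p=f^*p$, for $p\in C$, all have the same class $e\neq0$. A curve $\Gamma\subset S$ is \emph{vertical} if it lies in a fibre, and then $e\Gamma=0$. Otherwise it is \emph{horizontal}, and $e\Gamma=\deg(\Gamma\to C)>0$. In particular $e$ is nef. A divisor is called vertical if all its components are. If $V\subseteq N^1(S)$ is the span of the classes of the vertical curves, then
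\[
e\in V\subseteq e^\perp,\qquad \dim e^\perp=\rho(S)-1.
\]

The generic fibre $S_\eta$ is a regular projective curve over the field $\CC(C)$, with function field $\CC(S)$. Its closed points correspond to the horizontal curves, and the point corresponding to $\Gamma$ has degree $e\Gamma$. Thus restricting a divisor $D$ to $S_\eta$ amounts to forgetting its vertical part, and gives a divisor of degree $De$.

We quote two textbook facts.
\begin{itemize}
\item[(F1)] On a regular projective curve $X$ over a field, every divisor $D$ of sufficiently large degree is linearly equivalent to an effective one. This follows from Riemann's inequality $h^0(D)\geq\deg D+\chi(\mathcal O_X)$, see \cite[Section 7.3]{Liu02}.
\item[(F2)] A polyhedral cone in a finite-dimensional real vector space is closed, see \cite[Theorem 19.1]{Roc70}.
\end{itemize}

\section{The main theorem}\label{sec:main}

Let us recall the invariant of \cite{FPP26} and relate it to $V$.

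\begin{definition}\label{def:n}
If the support of $F_p$ has $k_p$ irreducible components, we put
\[
n(f):=\sum_{p\in C}(k_p-1).
\]
Only finitely many terms are non-zero, because a general fibre is smooth and connected.
\end{definition}

\begin{lemma}\label{lem:dim}
We have $\dim V=n(f)+1$.
\end{lemma}

\begin{proof}
The space of vertical $\RR$-divisors modulo the span of the divisors $F_p$ has dimension $n(f)$, and it maps onto $V/\RR e$. To see that this map is injective, let $Z$ be a vertical $\RR$-divisor with class in $\RR e$. For each $p$, add to $Z$ the least real multiple of $F_p$ that makes its part over $p$ effective. Now $Z$ is effective, and its support contains no whole fibre. If $Z\neq0$, the connectedness of the fibres gives a vertical curve $\Gamma$ that meets this support without lying in it. Then $Z\Gamma>0$, which is impossible since $e\Gamma=0$.
\end{proof}

It remains to compare $V$ with $e^\perp$. The following lemma is the only geometric input.

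\begin{lemma}\label{lem:add}
Let $w$ be a rational class with $we>0$.
\begin{itemize}
\item[$(1)$] For some $a\in\QQ$, the class $w+ae$ is represented by an effective $\QQ$-divisor $E$.
\item[$(2)$] If moreover $w\Gamma\geq0$ for every vertical curve $\Gamma$, then $w+me$ is nef for $m\gg0$.
\end{itemize}
\end{lemma}

\begin{proof}
$(1)$ Let $D$ be a divisor representing a large multiple of $w$. By (F1), applied to $S_\eta$, there is $\varphi\in\CC(S)^*$ such that the horizontal part of $D+\operatorname{div}(\varphi)$ is effective. Adding enough fibres makes the vertical part effective too.

$(2)$ A curve $\Gamma$ with $E\Gamma<0$ is one of the finitely many components of $E$. It is horizontal, because $E$ and $w$ agree on vertical curves. So the nef class $e$ is positive on each such curve, and adding a large multiple of $e$ to $[E]$ gives a nef class.
\end{proof}

\begin{proposition}\label{prop:projection}
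For every fibration $f\colon S\to C$, we have
\[
\psEff(S)+\RR e=\{w\in N^1(S)\mid we>0\}\cup V.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:add}(1), the left-hand side contains the rational points of the open half-space $\{we>0\}$. Being convex, it contains the whole open half-space. It also contains $V$, since a vertical $\RR$-divisor becomes effective after adding fibres.

For the opposite inclusion, note that the right-hand side is invariant under translation by $\RR e$, and that $e$ is nef. So it is enough to show that any $z\in\psEff(S)$ with $ze=0$ lies in $V$. Let $h$ be the class of an ample divisor, and let $v\in V^\perp$ be rational. For every integer $k$, the class $h+kv$ is positive on $e$ and on all vertical curves. By Lemma \ref{lem:add}(2), there is an $m$, depending on $k$, such that $h+kv+me$ is nef. Hence
\[
0\leq(h+kv+me)z=hz+k(vz)\qquad\text{for all }k\in\mathbb Z,
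\]
which forces $vz=0$. The subspace $V^\perp$ is cut out by rational linear equations, so it is spanned by rational classes. Therefore $z\in(V^\perp)^\perp=V$.
\end{proof}

Theorem A is an immediate consequence.

\begin{theorem}\label{thm:main}
If $\psEff(S)$ is polyhedral, then $\rho(S)=n(f)+2$.
\end{theorem}

\begin{proof}
Adjoining $e$ and $-e$ to a finite set of generators of $\psEff(S)$, we see that $\psEff(S)+\RR e$ is polyhedral, hence closed by (F2). By Proposition \ref{prop:projection} it contains $\{we>0\}$, so it contains $e^\perp$. The same proposition now gives $e^\perp=V$, and Lemma \ref{lem:dim} yields $\rho(S)-1=n(f)+1$.
\end{proof}

Polyhedrality entered only through closedness, and this gives Corollary B.

\begin{corollary}\label{cor:closed}
The equality $\rho(S)=n(f)+2$ holds if and only if $\psEff(S)+\RR e$ is closed.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:dim} and Proposition \ref{prop:projection} respectively, each condition is equivalent to $V=e^\perp$.
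\end{proof}

\begin{remark}
The simplest non-closed example is $S=C\times C$, where $C$ is an elliptic curve without complex multiplication and $f$ is a projection. Here $\psEff(S)$ is a circular cone in $\RR^3$, see \cite[Section 1.5.B]{Laz04}. In suitable coordinates,
\[
\psEff(S)=\{(a,b,c)\mid a\geq0,\ c\geq0,\ ac\geq b^2\},\qquad e=(0,0,1).
\]
Forgetting $c$ maps this cone onto $\{a>0\}\cup\{(0,0)\}$, as Proposition \ref{prop:projection} predicts.

Closed and non-closed projections can occur on the same surface. The Fermat quartic has $\rho=20$, and it carries one fibration with $n(f)=18$ and another with $n(f)\leq16$, see \cite[Section 6]{FPP26}. By Corollary \ref{cor:closed}, its pseudo-effective cone has closed projection along the first fibre class but not along the second.
\end{remark}

\begin{remark}\label{rem:general}
Suppose that $S$ is only a normal $\QQ$-factorial projective surface over an algebraically closed field, and that $f_*\mathcal O_S=\mathcal O_C$. The generic fibre is still regular, and it is geometrically irreducible, so $n(f)$ is finite. Two distinct curves have a non-negative rational intersection number, which is positive exactly when they meet. Hence the proofs above apply without change, with Weil divisors. This is the setting of \cite[Proposition 2.3]{CLTU23}; the proof of \cite{FPP26} was extended to normal $\QQ$-factorial surfaces in \cite{CoxH26}.
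\end{remark}

\begin{remark}\label{rem:credits}
The steps of the proof are related to earlier work as follows.
\begin{itemize}
\item Lemma \ref{lem:dim} is the classical count behind the Shioda--Tate formula. In \cite[Lemma 3.2]{FPP26} it is deduced from Zariski's lemma; we have used the usual connectedness argument instead.
\item Lemma \ref{lem:add} is a surface version of the standard fact that relatively big, or relatively ample, divisors become big, or ample, after adding a sufficiently positive pull-back.
\item The inclusion $\psEff(S)\cap e^\perp\subseteq V$ is a special case of \cite[Theorem 4.1]{DJV13}. The idea of testing $z$ against a relatively ample class plus many fibres is the one used there. Lemma \ref{lem:add}(2) takes the place of the relative Kleiman criterion on which that proof relies.
\item An example in higher dimension of a closed effective cone with non-closed image in the relative N\'eron--Severi space is described by Kawamata \cite{Kaw09}.
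\end{itemize}
\end{remark}

\section*{AI disclosure}
This note was written by an AI system (Claude, Anthropic).

\end{document}
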